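\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\inn}{\mathrm{in}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{claim*}{Claim}
\newtheorem*{hall}{Hall's theorem}

\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Fixed Points of Coding Functions and a Short Proof of the Classification of Solvable Triangle-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A network coding instance can be encoded by a graph, and solving it amounts to finding a coding function on that graph with as many fixed points as the feedback bound allows. Gadouleau, Richard and Fanchon proved that a triangle-free undirected graph has a linear solution only if routing already solves it. Their proof rests on a theory of reduction of coding functions and on an analysis of linear coefficients along paths. In this paper, we give a proof which needs neither: we reset a few coordinates of a fixed point to zero, and Hall's condition follows by counting. Since the proof uses no algebra, it yields a stronger theorem: a triangle-free graph which is solvable by any coding function, linear or not, is solvable by routing. We also derive the other three main results of the same authors without reduction.
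\end{abstract}

\section{Introduction} \label{sec:intro}

\subsection{Background: solvability and triangle-free graphs}

In \textbf{network coding} \cite{ACLY00}, a node may send any function of the messages it has received, whereas in \textbf{routing} it only passes one of them on. Riis \cite{Rii07} turned the question of whether all the demands in a network can be met into a question on fixed points. Each vertex of a digraph $G$ holds one of $q$ letters, and recomputes it from the letters of its in-neighbours. At most $q^{k(G)}$ states are left unchanged, where $k(G)$ is the least number of vertices meeting all cycles \cite{Rii07, Ara08}. The digraph is \textbf{solvable} if this bound can be attained.

For an undirected graph, $k(G)$ is the vertex cover number, and routing attains the bound exactly when there is a matching with $k(G)$ edges. Coding solves more graphs than routing does, the triangle being the smallest example; more generally, partitions into cliques yield good coding functions \cite{CM11}. Even without triangles, coding can produce far more fixed points than routing, as shown by Cameron, Dang and Riis \cite{CDR14} and by Barg and Z\'emor \cite{BZ21}.

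Nevertheless, Gadouleau, Richard and Fanchon \cite[Theorem 7]{GRF16} proved that \textbf{a linearly solvable triangle-free graph is solvable by routing}. Of their four main results, this is the one they single out as the first classification for linear solvability, and it is the theorem we set out to reprove. The only earlier proof we know of is theirs. It extends the reduction of \cite{NRTC11} to acyclic sets of vertices, and appeals to a count of the fixed points of fully reduced functions \cite[Theorems 1 and 3]{GRF16}. It then follows linear coefficients along paths, to show that the maximum acyclic sets of a strictly linearly solvable digraph are ``weakly compatible'' \cite[Lemma 2 and Theorem 6]{GRF16}. Finally, it passes to a strictly linearly solvable spanning subgraph, symmetrises it, shows that the result is bipartite, and applies the K\"onig--Egerv\'ary theorem.

\subsection{Our approach and contribution}

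We keep one idea from \cite{GRF16}: when there are no triangles, the edges inside a minimum vertex cover $J$ are of no use to a solution. Our contribution is to see this directly. In a solution, the letters on $J$ can be prescribed freely. We may therefore reset to zero the neighbours in $J$ of a vertex $v \in J$, and neither $v$ nor its other neighbours will change. So $v$ is determined by its neighbours outside $J$, and the usual cut-set count then gives Hall's condition. This approach has three consequences.
\begin{enumerate}
	\item The classification gets a proof of a few lines (Theorem \ref{th:main}). It uses no result from \cite{GRF16}. Its only outside ingredient is Hall's theorem, which takes the place of the equivalent K\"onig--Egerv\'ary theorem.

	\item The linearity hypothesis disappears. In \cite{GRF16} it is needed to control cancellations between paths, and we never expand along paths to prove Theorem \ref{th:main}. As far as we know, the non-linear statement is new.

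	\item The same reset applies to digraphs (Theorem \ref{th:arc}). It shows that the digraphs with no linear solution constructed in \cite{GRF16} have no solution of any kind.
\end{enumerate}

Section \ref{sec:definitions} fixes the terminology and Section \ref{sec:main} contains the whole proof of the classification. Section \ref{sec:digraphs}, which is not needed for that proof, covers the other three main results of \cite{GRF16}.

\section{Coding functions on undirected graphs} \label{sec:definitions}

Let $G$ be a finite simple undirected graph on a set $V$ of $n$ vertices. We write $N(v)$ for the neighbourhood of $v$, and $N(S) := \bigcup_{v \in S} N(v)$. A \textbf{vertex cover} is a set of vertices meeting every edge. Let $k(G)$ be the minimum size of a vertex cover and $\mu(G)$ the maximum size of a matching; clearly $\mu(G) \le k(G)$. The independence number of $G$ is $n - k(G)$, and $G$ is \textbf{vertex-full} if $V$ can be partitioned into that many cliques.

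Let $A$ be an \textbf{alphabet} of finite size $q \ge 2$, one letter of which is called $0$. The restriction of $x \in A^V$ to $S \subseteq V$ is written $x_S$. A \textbf{coding function on $G$} is a map $f : A^V \to A^V$ such that each coordinate $f_v(x)$ is determined by $x_{N(v)}$. Its set of fixed points is $\Fix(f)$, and it is a \textbf{solution} if $|\Fix(f)| = q^{k(G)}$. It is a \textbf{routing} if each $f_v$ depends on at most one variable. It is \textbf{linear} if $A$ is a commutative ring and each $f_v$ is a linear form whose non-zero coefficients are invertible. The graph is \textbf{solvable}, \textbf{solvable by routing} or \textbf{linearly solvable} if it has a solution of the corresponding kind.

\begin{hall}[\cite{Hal35}]
A finite bipartite graph with parts $J$ and $I$ has a matching covering $J$ if and only if every $S \subseteq J$ has at least $|S|$ neighbours in $I$.
\end{hall}

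\section{Solvable triangle-free graphs} \label{sec:main}

The equivalence of Properties \ref{it:some} to \ref{it:matching} below is \cite[Theorem 7]{GRF16}; we add Property \ref{it:any}.

\begin{theorem} \label{th:main}
For a triangle-free undirected graph $G$, these six properties are equivalent.
\begin{enumerate}
	\item \label{it:any} $G$ is solvable over some alphabet.
	\item \label{it:some} $G$ is linearly solvable over some alphabet.
	\item \label{it:all} $G$ is linearly solvable over all alphabets.
	\item \label{it:routing} $G$ is solvable by routing.
	\item \label{it:full} $G$ is vertex-full.
	\item \label{it:matching} $\mu(G) = k(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove that Property \ref{it:any} implies Property \ref{it:matching}. Let $f$ be a solution, $J$ a minimum vertex cover and $I := V \setminus J$. All the neighbours of a vertex of $I$ lie in $J$, so a fixed point $x$ is determined by $x_J$. As there are $q^{|J|}$ fixed points, \emph{every word of $A^J$ extends to a fixed point}.

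\begin{claim*}
For every fixed point $x$ and every $v \in J$, we have $x_v = f_v(x_I, 0_J)$.
\end{claim*}

Indeed, let $z$ be the fixed point which is $0$ on $J \cap N(v)$ and agrees with $x$ on $J \setminus N(v)$; in particular $z_v = x_v$. If $i \in I \cap N(v)$, then $N(i) \subseteq J \setminus N(v)$ because there is no triangle, and so $z_i = f_i(z) = f_i(x) = x_i$. Thus $z$ agrees with $(x_I, 0_J)$ on $N(v)$, whence $x_v = z_v = f_v(z) = f_v(x_I, 0_J)$.

Let $S \subseteq J$. By the claim, as $x$ runs over the fixed points, $x_S$ is a function of $x_{I \cap N(S)}$. Since $x_S$ takes all $q^{|S|}$ values, $|I \cap N(S)| \ge |S|$. Hall's theorem now gives a matching of $J$ into $I$, so $\mu(G) = k(G)$.

The remaining implications are immediate. Given a maximum matching, let the two ends of each of its edges copy each other, and set $f_w := 0$ for every unmatched vertex $w$. Over any commutative ring of order $q$, this is a linear routing with $q^{\mu(G)}$ fixed points. Hence Property \ref{it:matching} implies Properties \ref{it:some}, \ref{it:all} and \ref{it:routing}, each of which implies Property \ref{it:any}. Lastly, a partition of $V$ into cliques consists of a matching and some single vertices, so the least number of parts is $n - \mu(G)$. Properties \ref{it:full} and \ref{it:matching} are therefore equivalent.
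\end{proof}

\begin{example}
The triangle has the solution $f_v(x) = -\sum_{u \ne v} x_u$ over $\mathbb{Z}_q$, although $\mu(K_3) = 1 < 2 = k(K_3)$. Here the claim fails: for $J = \{1,2\}$, resetting $x_2$ also changes $x_3$, which is seen by vertex $1$.
\end{example}

\begin{example}
The Clebsch graph is triangle-free, with $n = 16$, $\mu = 8$ and $k = 11$. It has a ternary coding function with at least $3^{10}$ fixed points \cite{CDR14}, well above the $3^8$ given by routing. By Theorem \ref{th:main}, no coding function on this graph has $q^{11}$ fixed points, whatever the alphabet.
\end{example}

\section{Application to digraphs} \label{sec:digraphs}

\subsection{Definitions}

Let $D$ be a digraph on $V$, and write $\inn(v)$ for the in-neighbourhood of $v$. A \textbf{feedback vertex set} is a set of vertices meeting every directed cycle, and $k(D)$ is the minimum size of such a set. Coding functions and solutions are defined as before, with $\inn(v)$ in place of $N(v)$.

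Whenever $J$ is a feedback vertex set, $I$ denotes the acyclic set $V \setminus J$. For $u,v \in J$, an \textbf{$I$-path} from $u$ to $v$ is a directed path (a cycle if $u = v$) which has at least one internal vertex, and has all its internal vertices in $I$. The first step in the proof of Theorem \ref{th:main} is a case of the following well-known fact.

\begin{lemma}[See \cite{Rii07, Ara08}] \label{lem:extension}
Let $f$ be a coding function on $D$ and $J$ a minimum feedback vertex set. Then $|\Fix(f)| \le q^{k(D)}$, and if $f$ is a solution, then every word of $A^J$ extends to a unique fixed point.
\end{lemma}

\begin{proof}
Given $x_J$, the equations $x_i = f_i(x)$, taken in a topological order of $I$, determine $x_I$ one coordinate at a time. So $x \mapsto x_J$ is injective on $\Fix(f)$, and it is bijective if $|\Fix(f)| = q^{|J|}$.
\end{proof}

\subsection{Non-solvable digraphs}

The next theorem is the directed form of our claim. For linear solutions it follows from \cite[Theorem 6]{GRF16}.

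\begin{theorem} \label{th:arc}
Let $D$ be solvable, let $J$ be a minimum feedback vertex set, and let $(u,v)$ be an arc between distinct vertices of $J$. If there is no $I$-path from $u$ to $v$, then the digraph $D'$ obtained by deleting $(u,v)$ is solvable and $k(D') = k(D)$.
\end{theorem}

\begin{proof}
Let $f$ be a solution for $D$. Substituting $0$ for $x_u$ in $f_v$, and leaving the other coordinates of $f$ alone, gives a coding function $f'$ on $D'$. Let $x \in \Fix(f)$, and let $z \in \Fix(f)$ be $0$ at $u$ and agree with $x$ on $J \setminus \{u\}$.

Let $I'$ consist of the vertices of $I$ which cannot be reached from $u$ by a path whose other vertices all lie in $I$. The in-neighbours of a vertex of $I'$ belong to $I' \cup (J \setminus \{u\})$. By induction along a topological order, $z$ and $x$ agree on $I'$. By hypothesis $\inn(v) \subseteq I' \cup J$, so $x_v = z_v = f_v(z) = f'_v(x)$. Hence $\Fix(f) \subseteq \Fix(f')$, and Lemma \ref{lem:extension} gives $q^{k(D)} \le |\Fix(f')| \le q^{k(D')} \le q^{k(D)}$.
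\end{proof}

We apply this to the family of \cite[Theorem 9]{GRF16}. For $m \ge 3$, let $G_m$ be any digraph on $I = \{i_1, \dots, i_{m-1}\}$ and $J = \{j_1, \dots, j_m\}$ of the following form.\footnote{The ordering of $I$ is implicit in \cite{GRF16}. The value $m=2$ is allowed there, but has to be excluded: $G_2$ is an undirected path on three vertices.}
\begin{itemize}
	\item Every arc inside $I$ goes from a smaller index to a larger one.
	\item Inside $J$, every cycle contains $j_m$, the only arc leaving $j_m$ is $(j_m, j_1)$, and there is a path from $j_1$ to $j_m$.
	\item The arcs between $I$ and $J$ form undirected edges, joining $j_1$ to $i_1$, $j_m$ to all of $I \setminus \{i_1\}$, and each of $j_2, \dots, j_{m-1}$ to all of $I$.
\end{itemize}

\begin{corollary}
We have $k(G_m) = m$. Over every alphabet, $G_m$ has a linear routing with $q^{m-1}$ fixed points, but it has no solution, linear or not.
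\end{corollary}

\begin{proof}
The set $J$ is a feedback vertex set. To see that it is minimum, suppose $S$ is an acyclic set of $m$ vertices. Then $S$ meets $J$ since $|I| < m$, and $S$ meets $I$ since $J$ contains a cycle. So $S$ avoids $j_2, \dots, j_{m-1}$ and contains exactly one of $j_1$ and $j_m$. This forces $I \subseteq S$, which is impossible as both $j_1$ and $j_m$ are joined to $I$. Thus $k(G_m) = m$.

An $I$-path from $j_m$ to $j_1$ would enter $I$ at some $i_a$ with $a \ge 2$ and leave it at $i_1$, so there is none. Yet deleting $(j_m, j_1)$ makes $J$ acyclic, so that $I$ becomes a feedback vertex set of size $m-1$. By Theorem \ref{th:arc}, $G_m$ is not solvable. The routing is given by the matching $\{i_a j_a : 1 \le a \le m-1\}$.
\end{proof}

\subsection{Non-decreasing solutions}

The two remaining results do not use the reset. We include them to show that they can also do without reduction; the constructions are those of \cite{GRF16}. For Boolean alphabets, the following form of the argument is essentially due to Aracena, Richard and Salinas \cite{ARS17}.

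\begin{theorem}[{\cite[Theorem 4]{GRF16}}]
Let $A = \{0, \dots, q-1\}$. If $D$ has a solution over $A$ which is non-decreasing in every variable, then $D$ has $k(D)$ vertex-disjoint cycles. Conversely, such cycles yield a non-decreasing routing which solves $D$ over every alphabet.
\end{theorem}

\begin{proof}
Let $f$ be a non-decreasing solution and $J$ a minimum feedback vertex set. For fixed points $x$ and $y$, let $\Delta(x,y) := \{w : x_w > y_w\}$. By monotonicity, every vertex of this set has an in-neighbour in it, so it is empty or contains a cycle. For $v \in J$, let $x^v$ and $y^v$ be the fixed points whose restrictions to $J$ are the indicators of $\{v\}$ and of $J \setminus \{v\}$. Then $\Delta(x^v, y^v)$ contains $v$, and hence a cycle. For $u \ne v$, the set $\Delta(x^u, y^v)$ misses $J$ and is therefore empty. A vertex $w$ in both $\Delta(x^u, y^u)$ and $\Delta(x^v, y^v)$ would thus satisfy $x^u_w > y^u_w \ge x^v_w > y^v_w \ge x^u_w$. So the $k(D)$ cycles are disjoint.

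For the converse, let each vertex on one of the cycles copy its predecessor, and let the others be $0$.
\end{proof}

\subsection{Strict linear solutions}

A solution $f$ is \textbf{strict} if each $f_v$ depends essentially on $x_u$ for every $u \in \inn(v)$.

\begin{theorem}[{\cite[Theorem 10]{GRF16}}]
Let $D$ be loopless and let $J$ be a minimum feedback vertex set. Suppose that, for distinct $u,v \in J$, $(u,v)$ is an arc exactly when there is an $I$-path from $u$ to $v$. Then $D$ has a strict linear solution.
\end{theorem}

\begin{proof}
For $u,v \in J$, let $p(u,v)$ be the number of $I$-paths from $u$ to $v$. We have $p(v,v) > 0$ because $J$ is minimal and there is no loop. Choose a prime $q$ larger than all these numbers. Over $\GF(q)$, define for $i \in I$ and $v \in J$
$$
	f_i(x) := \sum_{w \in \inn(i)} x_w, \qquad
	f_v(x) := \frac{1}{p(v,v)} \Bigg( \sum_{i \in \inn(v) \cap I} x_i - \sum_{u \in J \setminus \{v\}} p(u,v) x_u \Bigg).
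$$
By hypothesis, the non-zero coefficients correspond exactly to the arcs of $D$. Extend any $x_J$ by solving $x_i = f_i(x)$ in topological order. By induction, the coefficient of $x_u$ in $x_i$ counts the paths from $u$ to $i$ whose vertices after $u$ all lie in $I$. Hence $\sum_{i \in \inn(v) \cap I} x_i = \sum_{u \in J} p(u,v) x_u$, that is, $f_v(x) = x_v$ for every $v \in J$. So $f$ has $q^{|J|}$ fixed points.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ACLY00}
R. Ahlswede, N. Cai, S.-Y. R. Li, and R. W. Yeung, ``Network information flow,'' \emph{IEEE Transactions on Information Theory}, vol. 46, pp. 1204--1216, 2000.

\bibitem{Rii07}
S. Riis, ``Information flows, graphs and their guessing numbers,'' \emph{The Electronic Journal of Combinatorics}, vol. 14, R44, 2007.

\bibitem{Ara08}
J. Aracena, ``Maximum number of fixed points in regulatory Boolean networks,'' \emph{Bulletin of Mathematical Biology}, vol. 70, pp. 1398--1409, 2008.

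\bibitem{CM11}
D. Christofides and K. Markstr\"om, ``The guessing number of undirected graphs,'' \emph{The Electronic Journal of Combinatorics}, vol. 18, P192, 2011.

\bibitem{CDR14}
P. J. Cameron, A. N. Dang, and S. Riis, ``Guessing games on triangle-free graphs,'' arXiv:1410.2405, 2014.

\bibitem{BZ21}
A. Barg and G. Z\'emor, ``High-rate storage codes on triangle-free graphs,'' arXiv:2110.02378, 2021.

\bibitem{GRF16}
M. Gadouleau, A. Richard, and E. Fanchon, ``Reduction and fixed points of Boolean networks and linear network coding solvability,'' \emph{IEEE Transactions on Information Theory}, vol. 62, pp. 2504--2519, 2016. Results are numbered as in the preprint arXiv:1412.5310 of December 2014.

\bibitem{NRTC11}
A. Naldi, E. Remy, D. Thieffry, and C. Chaouiya, ``Dynamically consistent reduction of logical regulatory graphs,'' \emph{Theoretical Computer Science}, vol. 412, pp. 2207--2218, 2011.

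\bibitem{Hal35}
P. Hall, ``On representatives of subsets,'' \emph{Journal of the London Mathematical Society}, vol. 10, pp. 26--30, 1935.

\bibitem{ARS17}
J. Aracena, A. Richard, and L. Salinas, ``Number of fixed points and disjoint cycles in monotone Boolean networks,'' \emph{SIAM Journal on Discrete Mathematics}, vol. 31, 2017; arXiv:1602.03109.

\end{thebibliography}

\end{document}
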